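\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,inner=2.5cm,outer=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Boundary layer of fast horizontal rotating fluids]{Gevrey and Sobolev well-posedness of the boundary layer system for fast horizontal rotating fluids}
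\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ngo and Xu proposed a Prandtl-like system for the boundary layer of a fast rotating fluid whose axis is parallel to the wall, and solved it for tangentially analytic data. We solve it for data of Gevrey class $2$, with no structural assumption and with an arbitrary $C^2$ upstream profile. In this generality the index $2$ is optimal. If the outer flow and the upstream profile vanish, we reach the index $5/2$. If the wall shear stays away from zero, we solve the system in Sobolev spaces, without monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid which fills the half space $\{x_3>0\}$ and rotates fast about the horizontal axis $e_2$ obeys
\[
\dd_tu^\eps-\eps\Delta u^\eps+u^\eps\cdot\nabla u^\eps+\eps^{-1}e_2\times u^\eps+\nabla p^\eps=0,\qquad \operatorname{div}u^\eps=0,\qquad u^\eps|_{x_3=0}=0 .
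\]
An axis transversal to the wall would produce an Ekman layer, see \cite{CDGG,GM}. For the axis $e_2$, and data independent of $x_2$, Li, Ngo and Xu \cite{LNX} obtained by a formal expansion the following system in the variables $x=x_1\in\RR$ and $y=x_3/\sqrt\eps>0$:
\begin{equation}\tag{P1}\label{P1}
\left\{\begin{aligned}
&U_t-U_{yy}+UU_x+WU_y+\dd_xp^B=E_t+EE_x,\\
&W_t-W_{yy}+UW_x+WW_y+f+yg=0,\\
&U_x+W_y=0,\\
&U=W=W_y=0\ \text{ at }y=0,\qquad U\to E,\quad W+yE_x\to b\ \text{ as }y\to+\infty .
\end{aligned}\right.
\end{equation}
Here $E(t,x)$ is the given trace of the outer Euler flow, $b(t,x)$ is unknown, and the Bernoulli laws read
\[
f=-(b_t+Eb_x-E_xb),\qquad g=E_{xt}+EE_{xx}-E_x^2 .
\]
In the notation of \cite{LNX}, $U=\mathcal U^{p,0}_1$, $W=\mathcal U^{p,1}_3$, $E=\overline{u^{I,0}_1}$, $b=\overline{u^{I,1}_3}$, $f=\overline{\dd_3p^{I,1}}$ and $g=\overline{\dd_3^2p^{I,0}}$. We take \eqref{P1} as our starting point, and discuss neither its derivation nor the limit $\eps\to0$.

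The first equation only defines $\dd_xp^B$. The others reduce to one equation for the decaying part $u=u^{B,1}_3$ of $W$. Write $\Ic q=\int_{-\infty}^xq\,dx'$ and
\begin{equation}\label{vars}
b=-u|_{y=0},\qquad v=U_s(y)-\Ic u_y,\qquad U=E+v,\qquad W=u+b-yE_x .
\end{equation}
Then \eqref{P1} becomes\footnote{In \cite[(3.1)]{LNX} the term $v\,\dd_xb$ is printed with the opposite sign. Substitution in \eqref{P1} gives the sign used here. The sign plays no role in the analytic theory, but it is essential below.}
\begin{equation}\label{red}
\left\{\begin{aligned}
&u_t-u_{yy}+\Nc(u)=0,\qquad \Nc(u)=U\dd_xu+Wu_y-E_xu+v\,\dd_x(b-yE_x),\\
&u_y|_{y=0}=E_x,\qquad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
The \emph{upstream profile} $U_s$ is the value of $U$ at $x=-\infty$. It is not determined by \eqref{P1}, and \cite{LNX} takes $U_s=0$. When $E=0$, the solution $u=0$ is the shear flow $(U,W)=(U_s,0)$. We assume that, for some $a_0>0$,
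\begin{equation}\label{Us}
U_s(0)=0,\qquad e^{a_0y^2}\dd_y^iU_s\in L^\infty(\RR_+)\quad(0\le i\le2).
\end{equation}

The term $v\,\dd_xb$ loses one tangential derivative. The main theorem of \cite{LNX} gives a local solution for data analytic in $x$, and analyticity is expected there to be needed unless further assumptions are made. We know of no later result for \eqref{P1} below the analytic class. For comparison, the Prandtl equation is well-posed in Sobolev spaces for monotone data \cite{AWXY,MW} and in Gevrey class $2$ in general \cite{DGV,LMY}, while its linearization can be ill-posed beyond this class \cite{GVD}. Gevrey results for the hydrostatic and triple-deck systems, under convexity conditions, are in \cite{GMV,GIM}.

\begin{defn}
Fix $1/2<\ell\le1$ and $0\le\sigma\le1$, and put $\varpi=\jp x^\ell$. For $n,\rho,a\ge0$, the spaces $G^n_\rho$ and $X^n_{\rho,a}$ are defined by the norms
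\[
\|q\|_{G^n_\rho}=\big\|\jp{D_x}^ne^{\rho\jp{D_x}^\sigma}(\varpi q)\big\|_{L^2(\RR)},\qquad
\|u\|^2_{X^n_{\rho,a}}=\int_0^\infty e^{2ay^2}\big(\|u\|_{G^n_\rho}^2+\|u_y\|_{G^n_\rho}^2\big)dy .
\]
\end{defn}

For $\sigma,\rho>0$ these are Gevrey spaces of index $1/\sigma$. For $\sigma=1$ they give, up to the value of $\rho$, the spaces of \cite{LNX}. For $\sigma=0$ they are Sobolev spaces and do not depend on $\rho$. Solutions of \eqref{red} are understood in the sense of Duhamel's formula.

\begin{thm}\label{thG}
Let $1/2\le\sigma\le1$, $0<\rho<\rho_0\le1/2$ and $0<a<a_0$. Assume \eqref{Us} and
\[
\kappa:=\|u_0\|_{X^0_{\rho_0,a_0}}+\|E\|_{W^{1,\infty}(0,1;G^0_{\rho_0})}<\infty .
\]
Then there is $T>0$ such that \eqref{red} has a unique solution $u\in L^\infty(0,T;X^0_{\rho,a})$, and
\begin{equation}\label{lip}
\|u\|_{L^\infty(0,T;X^0_{\rho,a})}\le C\kappa .
\end{equation}
The constants $T$ and $C$ depend only on the parameters, on $U_s$ and on an upper bound for $\kappa$. If $E=0$ and $U_s=0$, the same holds for $2/5\le\sigma\le1$.
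\end{thm}

A condition at the wall alone allows finite regularity.

\begin{thm}\label{thS}
There is an absolute integer $m_0$ with the following property. Let $\sigma=0$, $m\ge m_0$ and $0<a<a_0$. Assume \eqref{Us}, the compatibility condition $\dd_yu_0|_{y=0}=E_x|_{t=0}$, and
\[
\kappa:=\sum_{i\le3}\|e^{a_0y^2}\dd_y^iu_0\|_{L^\infty_yG_0^{m+m_0}}+\|E\|_{W^{1,\infty}(0,1;G^{m+m_0}_0)}<\infty,\qquad \inf_{x\in\RR}|U_y(0,x,0)|>0 .
\]
Then there is $T>0$ such that \eqref{red} has a unique solution in $L^\infty(0,T;X^m_{0,a})$, and its norm is at most $C\kappa$.
\end{thm}

The last theorem shows that the index $2$ cannot be raised in Theorem \ref{thG}, and that the wall condition cannot be removed from Theorem \ref{thS}.

\begin{thm}\label{thI}
Let $E=0$. There is a compactly supported profile $U_s\in C^2([0,\infty))$, with $U_s(0)=0$, for which the following holds. Let $0\le\sigma<1/2$, $\alpha>1/2$, $T>0$, $\rho,a\ge0$ and $m\in\mathbb N$, and put $\|u_0\|_*=\sum_{i\le m}\|\dd_y^iu_0\|_{X^m_{\rho,a}}$. Then there are smooth data $u_{0,j}$, vanishing near the wall, with $\|u_{0,j}\|_*\to0$, such that for every $C$ and all large $j$ no solution with datum $u_{0,j}$ satisfies
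\begin{equation}\label{holder}
\|u\|_{L^\infty(0,T;X^1_{0,0})}\le C\|u_{0,j}\|_*^\alpha .
\end{equation}
For $\sigma=0$ the same is true with a compactly supported profile of class $C^\infty$.
\end{thm}

\begin{remark}\rm
\begin{enumerate}[(i)]
\item The setting of \cite{LNX} is $\sigma=1$, $U_s=0$. Theorem \ref{thG} asks for the same $H^1$ regularity in $y$, and for no compatibility condition. As in \cite{LNX}, the outer corrector $u^{I,1}$ is found afterwards from $b$ by a linearized Euler system, which we do not study.
\item Theorem \ref{thS} allows critical points of any order and reversed flow away from the wall. It requires $U_s'(0)\ne0$. We have not computed $m_0$.
\item Optimality is proved for the class \eqref{Us}, and it means the failure of \eqref{lip}, in the spirit of \cite{GN}. We do not determine the optimal index for $U_s=0$. There we only prove that it is at least $2$, and at least $5/2$ if $E=0$.
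\end{enumerate}
\end{remark}

The idea is to regard the wall pressure $f$ as the multiplier which enforces the second boundary condition on $W$. Testing the equation for $W$ against a solution $\Phi$ of the adjoint equation with $\int\Phi\,dy=1$ gives $f$, with no boundary term. Near the wall $U$ is close to a Couette flow, so we take for $\Phi$ an Airy function. It can be normalized because the primitive of $\operatorname{Ai}$ has no zero in a half plane, a fact which goes back to Wasow \cite{Wa} and Romanov \cite{Ro}. We also borrow the Fourier weights of Foias and Temam \cite{FT}, the Laplace transform in time of a wall quantity from \cite{GMV}, and the weight $t^{-M}$ around an approximate solution from weakly hyperbolic theory \cite{Ol}. The lacunary profile of Theorem \ref{thI} is inspired by \cite{CDS}.

Section \ref{s2} collects product and smoothing estimates. Section \ref{s3} deduces Theorems \ref{thG} and \ref{thS} from a uniform estimate, which is proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} proves Theorem \ref{thI}.

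\section{Tangential estimates and parabolic smoothing}\label{s2}

We treat three cases together, and attach to each a length $h=h(t)$.
\begin{itemize}
\item[(G)] Theorem \ref{thG} with $\sigma\ge1/2$. Here $h=\sqrt t$.
\item[(G$_0$)] Theorem \ref{thG} with $E=0$, $U_s=0$ and $\sigma\ge2/5$. Here $h=\sqrt t$.
\item[(S)] Theorem \ref{thS}. Here $\sigma=0$ and $h=1$.
\end{itemize}
The radius $\rho\le1/2$ is often omitted. We write $A_n(k)=\jp k^ne^{\rho\jp k^\sigma}$, $|q|_n=\|A_n(D_x)q\|_{L^2}$ and $\|q\|_n=|\varpi q|_n$, and call $n$ the \emph{level}. The data are bounded by $C\kappa$ at all levels which occur. In the Gevrey cases this holds because we use radii smaller than $\rho_0$. In case (S) the levels are counted in Section \ref{s3}.

\begin{lem}\label{lcom}
Let $n\ge1$, and let $\mathbf A$ be a smooth function on $\RR$, with values in a Hilbert space, such that $|\mathbf A|\le A_n$ and $|\mathbf A'|\le A_{n+\sigma-1}$. For $p\in L^\infty(\RR)$,
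\[
\|[\mathbf A(D_x),p]q\|_{L^2}\le C\big(|p_x|_1|q|_{n+\sigma-1}+|p_x|_{n-1}|q|_1\big).
\]
\end{lem}

\begin{proof}
In Fourier variables the kernel is a constant times $\frac{\mathbf A(k)-\mathbf A(l)}{k-l}\,\widehat{p_x}(k-l)$. Since $\jp\cdot^\sigma$ is subadditive, the quotient is at most $CA_0(k-l)A_{n+\sigma-1}(l)$ if $|k-l|\le\jp l/2$, and at most $CA_{n-1}(k-l)A_0(l)$ otherwise. Apply Young's inequality and $\|A_0\hat q\|_{L^1}\le C|q|_1$.
\end{proof}

Take for $\mathbf A$ a multiple of $A_n$. The functions $1/\varpi$ and $\varpi'/\varpi$ are holomorphic for $|\im x|<1$, with derivatives in $L^2$ on horizontal lines. Also $\|\Ic p\|_{L^\infty}\le C\|p\|_0$, because $\ell>1/2$. Hence, for $n\ge2$,
\begin{equation}\label{prod}
\begin{gathered}
|q|_n+\|\varpi^{-1}\varpi'q\|_n\le C\|q\|_n,\qquad \|pq\|_n\le C(\|p\|_{L^\infty}+|p_x|_{n-1})\|q\|_n,\\
\|pq\|_n+\|(\Ic p)q\|_n\le C(\|p\|_2\|q\|_n+\|p\|_n\|q\|_2).
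\end{gathered}
\end{equation}

From now on $\eps\in[0,1]$ is a regularization parameter. Put
\[
d_\eps(k)=k/\jp{\eps k},\qquad D_\eps=i\,d_\eps(D_x),\qquad \dd^\eps q=\varpi^{-1}D_\eps(\varpi q)-\varpi^{-1}\varpi'q .
\]
Then $\dd^0=\dd_x$, $\|\dd^\eps q\|_n\le C\|q\|_{n+1}$, and $\dd^\eps$ is bounded on $G^n_\rho$ for $\eps>0$. Since $|d_\eps'|\le1$, we have for real $p$
\begin{equation}\label{skew}
|\re(pD_\eps q,q)_{L^2}|\le C\|p_x\|_{H^1}\|q\|_{L^2}^2 .
\end{equation}
Let $\Nc_\eps$ be obtained by replacing the two symbols $\dd_x$ in $\Nc$ by $\dd^\eps$, and let $(\mathrm R_\eps)$ be the corresponding problem \eqref{red}. We keep \eqref{vars}, so that $U_x=-W_y$, and $U=W=W_y=0$ at $y=0$. With $f=-(b_t+E\dd^\eps b-E_xb)$ and $g=E_{xt}+E\dd^\eps E_x-E_x^2$, a direct computation gives
\begin{equation}\label{Weq}
u_t-u_{yy}+\Nc_\eps(u)=W_t-W_{yy}+U\dd^\eps W+WW_y+f+yg .
\end{equation}

Let $S(t)$ and $S_D(t)$ be the Neumann and Dirichlet heat semigroups on $\RR_+$, and let $\Dc F=\int_0^tS(t-s)F(s)ds$. Then $(\mathrm R_\eps)$ reads $u=u^0-\Dc\Nc_\eps(u)$. Here $u^0=S(t)u_0+u^E$, where $u^E$ decays in $y$ and
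\begin{equation}\label{uE}
\dd_yu^E=E_x(0)\erfc\frac y{2\sqrt t}+\int_0^tE_{xt}(s)\erfc\frac y{2\sqrt{t-s}}\,ds .
\end{equation}
Let $w=\Dc F$ and $\omega=e^{(a-\sqrt t)y^2}$. Multiplying the heat equation by $\omega^2w-(\omega^2w_y)_y$, we get for small $T$
\begin{equation}\label{heat}
\sup_{t\le T}\|w\|^2_{X^n_{\rho,a-\sqrt t}}+\int_0^T\!\!\int_0^\infty\omega^2\big(\|w_{yy}\|_n^2+t^{-1/2}y^2\|w_y\|_n^2\big)\le C\int_0^T\!\!\int_0^\infty\omega^2\|F\|_n^2 .
\end{equation}
This remains true for a nonincreasing radius $\rho(t)$.

Define the Picard iterates by $u^{j+1}=u^0-\Dc\Nc_\eps(u^j)$. By \eqref{prod}, for $n\ge3$ and $a'<a$, the map $\Nc_\eps$ is Lipschitz from bounded sets of $X^n_{\rho,a}$ to $L^2(e^{2a'y^2}dy;G^{n-1}_\rho)$, uniformly in $\eps$. Moreover $\Nc_\eps(0)=O(\kappa)$. So each application of \eqref{heat} gains a factor $\sqrt t$, and costs one level and an arbitrarily small part of $a$. For any bounded solution $u$, and at the cost of $j+1$ levels, we obtain in the $X$ norms
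\begin{equation}\label{picard}
\|u^j(t)\|\le C\kappa,\qquad \|(u^{j+1}-u^j)(t)\|\le C\kappa\,t^{(j+1)/2},\qquad \|(u-u^j)(t)\|=O(t^{(j+1)/2}).
\end{equation}

\begin{lem}\label{lreg}
Let $n\ge10$ and $0<a'<a<a_0$, and let $T$ be small in terms of $a_0$, $a$ and $a'$. If a solution $u$ of $(\mathrm R_\eps)$ has norm at most $B$ in $L^\infty(0,T;X^n_{\rho,a})$, then
\begin{equation}\label{reg}
\sum_{i\le3}h^i\|\dd_y^iu\|_{n-5}+h^3\|u_{ty}\|_{n-5}\le C(B+\kappa)e^{-a'y^2}.
\end{equation}
The constant depends on upper bounds for $B$ and $\kappa$, but not on $\eps$. The same bound holds for $u^{j+5}$ if $u^j$ has norm at most $B$. In case {\rm(G$_0$)} we also have $u_{yyy}|_{y=0}=0$ and $h^4(\|\dd_y^4u\|_{n-7}+\|u_{tyy}\|_{n-7})\le C$.
\end{lem}

\begin{proof}
Let $[F]_\alpha=\sup_{y_0}e^{ay_0^2}\|F(y_0+h\,\cdot)\|_{C^\alpha([0,1])}$, where $C^\alpha$ means $W^{\alpha,\infty}$ for integer $\alpha$. At each step we lower the level by one and $a$ by a small amount. The loss in $a$ absorbs the factors $y$, and the action of the Gaussian heat kernels on the weight.

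First, $[u^0]_3\le C\kappa$. For $h=\sqrt t$ this follows from \eqref{uE} and $H^1_y\subset L^\infty_y$. In case (S) it follows from the compatibility condition, which gives
\[
\dd_y^3u^0=S_D(t)\dd_y^3u_0+\int_0^tE_{xt}(s)\,\dd_t\erfc\frac y{2\sqrt{t-s}}\,ds .
\]
Next, $\Nc_\eps(u)$ is bounded in weighted $L^2_y$, and $S(\tau)$ maps $L^2$ to $W^{1,\infty}$ with norm $C\tau^{-3/4}$. Thus $[u]_1\le C(B+\kappa)$.

Suppose that $[u]_{\alpha+1}\le C(B+\kappa)$ for some $\alpha\in\{0,\frac12,1,\frac32\}$. Then $F=\Nc_\eps(u)$ satisfies $[F]_\alpha\le C(B+\kappa)/h$ by \eqref{prod} and \eqref{Us}. If $\alpha\le1$, even reflection gives
\begin{equation}\label{kernel}
[S(\tau)F]_{\alpha+3/2}\le C(h^2/\tau)^{3/4}[F]_\alpha\qquad(0<\tau\le h^2).
\end{equation}
If $\alpha=3/2$, write $\dd_yS(\tau)F=S_D(\tau)(F_y-F_y(0))+F_y(0)S_D(\tau)1$. The odd extension of $F_y-F_y(0)$ is of class $C^{1/2}$, so the first term contributes to $\dd_y^3S(\tau)F$ as in \eqref{kernel}. For the second term we use $\int_0^t|\dd_y^2S_D(\tau)1|\,d\tau=\erfc(y/2\sqrt t)$. We insert these bounds in $\Dc F$. When $h=\sqrt t$, we use them only for $s>t/2$, and for $s<t/2$ we use $[S(t-s)F(s)]_{\alpha+3/2}\le C[F(s)]_0\le C(B+\kappa)s^{-1/2}$. This yields $[u]_{\alpha+3/2}\le C(B+\kappa)$.

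Four such steps bound $[u]_3$. Since $u_{ty}=u_{yyy}-F_y$, this proves \eqref{reg}. The same five steps apply to the iterates.

In case (G$_0$) we have $F=U\dd^\eps W+WW_y$, so $F_y|_{y=0}=0$. Even reflection then gives \eqref{kernel} for $\alpha=2$ and $\alpha=5/2$ as well, and two more steps bound $[u]_4$. The remaining assertions follow from the equation.
\end{proof}

\section{Well-posedness of the boundary layer system}\label{s3}

Let $M$ be the absolute integer of Proposition \ref{pwall} below, and put $J=6M+12$ and $m_0=J+30$. Choose $a<a_1<a_2<a_0$ and $\rho<\rho_1<\rho_0$; in case (S) take $\rho_1=1/4$. Put
\[
\rho(t)=\rho_1-8t^{1/8},\qquad n'=n+J+10,
\]
where $n=12$ in the Gevrey cases and $n=m+2$ in case (S). We only use the data up to level $n'+2$, and $n'+2\le m+m_0$ in case (S). Times are always so small that $\rho(t)$ and the weights $a_i-\sqrt t$ respect the above order.

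\begin{prop}\label{pmain}
Let $u$ solve $(\mathrm R_\eps)$ on $[0,T]$, with $\sup_t\|u(t)\|_{X^{n'}_{\rho(t),a_2-\sqrt t}}<\infty$. Let $\bar u$ be either the iterate $u^J$, or a second solution which lies in $L^\infty(0,T;X^{n'}_{\rho_1,a_2})$. Suppose that
\begin{equation}\label{boot}
\|(u-\bar u)(t)\|_{X^{n-2}_{\rho(t),a}}\le1\qquad(0\le t\le T).
\end{equation}
There are $T_*>0$ and $C$, independent of $\eps$ and $u$, such that the following holds if $T\le T_*$. In the first case the left side of \eqref{boot} is at most $C\kappa t^M$. In the second case $u=\bar u$.
\end{prop}

We prove this in the next two sections, and first show how it is used.

\begin{proof}[Proof of Theorems \ref{thG} and \ref{thS}]
\emph{The approximate solutions.} Fix $\eps>0$, and let $\omega=e^{(a_2-\sqrt t)y^2}$. Each quadratic term of $\Nc_\eps$ is the product of $u_y$ or $\Ic u_y$ with one of $u$, $b$, $\dd^\eps u$, $\dd^\eps b$. At a level $r\ge2$, its norm in $L^2(\omega^2dy)$ is therefore at most
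\[
C_\eps\big(\|\omega u_y\|_{L^2_yG^r}\|u\|_{L^\infty_yG^2}+\|\omega u_y\|_{L^2_yG^2}\|u\|_{L^\infty_yG^r}\big).
\]
The other terms are affine. Those which contain $yu_y$ or $y\Ic u_y$ are controlled by the time integral in \eqref{heat}, with a factor $CT^{1/4}$. Hence the contraction principle gives a local solution $u^\eps$ with values in $X^{n'}_{\rho(t),a_2-\sqrt t}$. Apply Gronwall's lemma first with $r=2$ and then with $r=n'$. It shows that, within a fixed small time interval, $u^\eps$ can be continued as long as it is bounded in $L^\infty_yG^2_{\rho(t)}$.

\emph{Uniform bounds.} Take $\bar u=u^J$. By \eqref{picard}, condition \eqref{boot} holds near $t=0$. Decrease $T_*$ so that $C\kappa T_*^M\le1/2$. By Proposition \ref{pmain} and continuity, $u^\eps$ exists on $[0,T_*]$, and it is bounded there by $C\kappa$ in $X^{n-2}_{\rho(t),a}$.

\emph{The limit.} By \eqref{heat}, $u^\eps_t$ and $u^\eps_{yy}$ are bounded in $L^2$ at level $n-3$. So a subsequence converges strongly in $L^2_tH^1_y$, locally in space and with several tangential derivatives. The weight $\varpi$ gives the convergence of $\Ic u_y^\eps$, and $\|(\dd^\eps-\dd_x)q\|_0\le C\eps\|q\|_2$. The limit solves \eqref{red} and satisfies the stated bound. By Lemma \ref{lreg} and \eqref{Weq}, it yields a solution of \eqref{P1}.

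\emph{Uniqueness.} Given two solutions, use Proposition \ref{pmain} with $\eps=0$, $n=12$, and radii and weights smaller than those of the solutions. Both are bounded at level $n'$; in case (S) this is because $m\ge m_0$. By \eqref{picard}, condition \eqref{boot} holds for a short time, so they coincide for a short time. If they coincide up to $t_1<T$, we repeat the argument from $t_1$. In case (S) the new datum is admissible at level $m-5\ge n'+2$ by Lemma \ref{lreg}, and its wall shear stays away from zero by \eqref{shear} below.
\end{proof}

\section{Uniform energy estimates}\label{s4}

In this section we prove Proposition \ref{pmain}. Norms at time $t$ have radius $\rho(t)$. The constants, and the smallness of $T$, depend only on the data and on $\bar u$. Bars refer to $\bar u$, and tildes to differences, so that $\tilde u=u-\bar u$.

If $\bar u=u^J$, put $R=\Nc_\eps(u^{J-1})-\Nc_\eps(u^J)$ and $\kappa_1=\kappa$. Otherwise put $R=0$ and $\kappa_1=0$. By \eqref{picard} and Lemma \ref{lreg}, $R$ is $O(\kappa_1t^{J/2})$ in weighted $L^2_y$ and $O(\kappa_1t^{-1})$ in $W^{1,\infty}_y$. Interpolation, with exponents $1/3$ and $2/3$, gives
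\begin{equation}\label{Rbound}
\|e^{a_1y^2}R\|_{L^2_yG^n}+\|R\|_{C^{1/2}_yG^n}\le C\kappa_1t^{M+1}.
\end{equation}
Similarly, $\tilde u$ is $O(t^{J/2})$ in $H^1_y$ and $O(t^{-3/2})$ in $W^{3,\infty}_y$, at level $n+2$. So it is $O(t^{M+1})$ in $W^{2,\infty}_y$. The constants in these last bounds may depend on $u$. They only serve to make the integrals below finite.

By Lemma \ref{lreg} and \eqref{boot}, estimate \eqref{reg} holds with uniform constants for $\bar u$ at level $n+1$, and for $u$ at level $3$. In particular, for some $B\ge1$,
\begin{equation}\label{Ubound}
U|_{y=0}=0,\qquad h\|U_x\|_{H^1_x}+h^2(|U_y|+|U_{xy}|)+h^3(|U_t|+|U_{yy}|)\le B .
\end{equation}
In case (G$_0$) we have in addition
\begin{equation}\label{Ubound0}
U_{yy}|_{y=0}=0,\qquad h^4(|U_{yyy}|+|U_{ty}|)\le B .
\end{equation}
In case (S), comparing $U_y|_{y=0}$ with $U/y$ at $y=\sqrt t$ gives $|U_y(t,x,0)-U_y(0,x,0)|\le C\sqrt t$. So we may assume
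\begin{equation}\label{shear}
|U_y(t,x,0)|\ge1/B .
\end{equation}
The key estimate is the following one. It is proved in Section \ref{s5}.

\begin{prop}\label{pwall}
There is an absolute integer $M\ge2$ with the following property. Let $U$ be real and satisfy \eqref{Ubound}, together with \eqref{Ubound0} in case {\rm(G$_0$)} and \eqref{shear} in case {\rm(S)}. Let $N\ge1$ and $\lambda(t)=M/t+t^{-7/8}N^\sigma$. Let $w(t,x,y)$ and $f(t,x)$ have tangential spectrum in $\{N/e\le\jp k\le eN\}$, vanish at $t=0$, be bounded in $L^2_x$, and satisfy
\[
w_t+\lambda w+UD_\eps w-w_{yy}+f=F\quad\text{in }(0,T)\times\RR\times(0,2),\qquad w=w_y=0\quad\text{at }y=0 .
\]
If $T$ is small enough, depending only on $B$, then
\[
\int_0^T\lambda^{-1}\|f\|^2_{L^2_x}dt\le C\int_0^T\lambda^{-1}\big\|(y^{-1/2}F,\,w,\,w_y)\big\|^2_{L^2(\RR\times(0,2))}dt,
\]
with an absolute constant $C$.
\end{prop}

\subsection{The equations for the differences}
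Put
\[
\mathcal Q(w)=(\bar W+w)w_y+\bar W_yw-(\Ic w_y)\,\dd^\eps\bar W .
\]
Subtracting the identities \eqref{Weq} for $u$ and $\bar u$, we find that both $w=\tilde W$ and $w=\tilde u=\tilde W-\tilde b$ satisfy
\begin{equation}\label{diff}
w_t-w_{yy}+U\dd^\eps w+\mathcal Q(w)=H,\qquad w_y|_{y=0}=0,\qquad U=\bar U-\Ic w_y .
\end{equation}
The right side, and the parameters that we use in each case, are as follows:
\[
\begin{array}{lllll}
w=\tilde W:&H=R-\tilde f,&r=n,&\omega=e^{(-1-\sqrt t)y^2},&\pp=\min(1,y/\sqrt t)^{1/2},\\[2pt]
w=\tilde u:&H=R-\tilde b\,u_y-v\,\dd^\eps\tilde b,&r=n-1,&\omega=e^{(a_1-\sqrt t)y^2},&\pp=1 .
\end{array}
\]
The functions $U$, $W$, $W_y$ and their barred versions vanish at the wall, and $h\ge\sqrt t$. Thus \eqref{reg} gives
\begin{equation}\label{low}
\begin{gathered}
\|U\|_{L^\infty_x}+\|\bar U\|_{L^\infty_x}+\|W_y\|_2+\|\bar W_y\|_{n+1}+\|w_y\|_2\le C\pp\,t^{-1/2},\\
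\|w\|_3\le C\pp,\qquad \|\bar W\|_{n+1}\le C\pp\jp y .
\end{gathered}
\end{equation}

We decompose into frequency blocks on which the Gevrey weight is essentially constant. Take $\varphi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\varphi(\cdot-j)^2=1$. For $j\ge1$ let $\varphi_j(k)=\varphi(\jp k^\sigma+\log\jp k-j)$, and define $N_j\ge1$ by $N_j^\sigma+\log N_j=j$. On the support of $\varphi_j$ we have $N_j/e\le\jp k\le eN_j$ and $|\jp k^\sigma-N_j^\sigma|\le1$. Also $|\varphi_j'|\le C\jp k^{\sigma-1}$. Put
\[
P_j=t^{-M}N_j^re^{\rho(t)N_j^\sigma}\varphi_j(D_x),\qquad \Pi_jq=P_j(\varpi q),\qquad \lambda_j=M/t+t^{-7/8}N_j^\sigma .
\]
Then $\dd_tP_j=-\lambda_jP_j$, and $\sum_j\|\Pi_jq\|^2_{L^2_x}$ is equivalent to $t^{-2M}\|q\|_r^2$. The functions $w_j=\Pi_jw$ solve
\begin{equation}\label{block}
(\dd_t+\lambda_j+UD_\eps-\dd_y^2)w_j=\Pi_jH+F_j^1+F_j^2,
\end{equation}
where
\[
F_j^1=-[P_j,U]D_\eps(\varpi w),\qquad F_j^2=\Pi_j\big(\varpi^{-1}\varpi'Uw-\mathcal Q(w)\big).
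\]
In the rest of this section $\|\cdot\|$ is the norm of $L^2(\RR^2_+)$, and
\[
\Ec(t)=\sum_j\big(\lambda_j\|\omega w_j\|^2+\|\omega\dd_yw_j\|^2+t^{-1/2}\|y\omega w_j\|^2\big).
\]

\begin{lem}\label{lener}
For both choices of $w$ we have
\begin{equation}\label{F12}
\sum_jN_j^{-\sigma}\|\omega\pp^{-1}F^1_j\|^2\le Ct^{-1/8}\Ec,\qquad \sum_j\|\omega\pp^{-1}\jp y^{-1}F_j^2\|^2\le C\Ec,
\end{equation}
and, if $T$ is small,
\begin{equation}\label{ener}
\sup_{t\le T}\sum_j\|\omega w_j\|^2+\int_0^T\Ec\,dt\le C\int_0^T\sum_j\lambda_j^{-1}\|\omega\Pi_jH\|^2dt .
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lcom}, at level $r-\sigma/2$, to the $\ell^2$-valued symbol of $(t^MN_j^{-\sigma/2}P_j)_j$. Since $U_x=-W_y=-\bar W_y-w_y$, estimate \eqref{low} gives at each $(t,y)$
\begin{align*}
t^M\Big(\sum_jN_j^{-\sigma}\|F_j^1\|_{L^2_x}^2\Big)^{1/2}&\le C\|W_y\|_2\|w\|_{r+\sigma/2}+C(\|\bar W_y\|_r+\|w_y\|_r)\|w\|_2\\
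&\le C\pp\big(t^{-1/2}\|w\|_{r+\sigma/2}+\|w_y\|_r\big).
\end{align*}
Likewise, \eqref{prod} and \eqref{low} give
\begin{equation}\label{Qbound}
\|Uw\|_r+\|\mathcal Q(w)\|_r\le C\pp\big(t^{-1/2}\|w\|_r+\jp y\|w_y\|_r\big).
\end{equation}
Since $\lambda_j\ge t^{-7/8}N_j^\sigma$ and $\lambda_j\ge1/t$, these two bounds imply \eqref{F12}.

Multiply \eqref{block} by $\omega^2\overline{w_j}$, integrate, and sum over $j$. There is no boundary term. The time derivative of the weight produces $\frac12t^{-1/2}\|y\omega w_j\|^2$, so the left side controls $\frac12\frac d{dt}\sum\|\omega w_j\|^2+\frac12\Ec$, up to two errors. The derivative of $\omega$ in $y$ contributes at most $Ct^{1/4}\Ec$. The transport term contributes at most $Ct^{1/2}\Ec$, by \eqref{skew}. On the right side, \eqref{F12} bounds the contributions of $F^1$ and $F^2$ by $Ct^{3/8}\Ec$ and $Ct^{1/4}\Ec$. All of these are absorbed for small $T$, and Young's inequality for the term with $H$ gives \eqref{ener}.
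\end{proof}

\subsection{Completion of the proof of Proposition \ref{pmain}}

\emph{Step 1: the wall pressure.} Take $w=\tilde W$, and let $Y=\int_0^T\sum_j\lambda_j^{-1}\|\Pi_j\tilde f\|_{L^2_x}^2dt$. It is finite because $\tilde f=(\tilde u_{yy}+R)|_{y=0}$. By \eqref{ener} and \eqref{Rbound},
\[
\int_0^T\Ec\,dt\le CY+C\kappa_1^2 .
\]
Apply Proposition \ref{pwall} to each $w_j$, with
\[
f=\Pi_j(\tilde f-R|_{y=0}),\qquad F=F_j^1+F_j^2+\Pi_j(R-R|_{y=0}).
\]
Since $\pp^2/y\le t^{-1/2}$, estimate \eqref{F12} gives
\[
\sum_j\lambda_j^{-1}\big\|\big(y^{-1/2}(F_j^1+F_j^2),\,w_j,\,\dd_yw_j\big)\big\|^2_{L^2(\RR\times(0,2))}\le Ct^{1/4}\Ec .
\]
The terms with $R$ are bounded by \eqref{Rbound}. Hence $Y\le CT^{1/4}\int_0^T\Ec\,dt+C\kappa_1^2$, and so $Y\le C\kappa_1^2$ for small $T$.

\emph{Step 2: the trace.} We have $\tilde b_t+E\dd^\eps\tilde b-E_x\tilde b=-\tilde f$. The proof of \eqref{ener}, without the variable $y$, applies to this equation. It gives
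\begin{equation}\label{bbound}
\|\tilde b(t)\|_n\le Ct^MY^{1/2}\le C\kappa_1t^M .
\end{equation}

\emph{Step 3: the decay in $y$.} Now take $w=\tilde u$. By \eqref{prod} and \eqref{bbound},
\[
\|H\|_{n-1}\le\|R\|_{n-1}+C\kappa_1t^M\big(|U_s|+\|\bar u_y\|_{n-1}+\|\tilde u_y\|_{n-1}\big).
\]
Since $\lambda_j^{-1}\le t$, the right side of \eqref{ener} is at most $C\kappa_1^2+CT\int_0^T\Ec\,dt$. Thus $\int_0^T\Ec\,dt\le C\kappa_1^2$.

\emph{Step 4: conclusion.} By \eqref{diff}, $\tilde u=\Dc(H-U\dd^\eps\tilde u-\mathcal Q(\tilde u))$. As in \eqref{Qbound}, the norm of this source at level $n-2$ is at most
\[
\|H\|_{n-1}+Ct^{-1/2}\|\tilde u\|_{n-1}+C\jp y\|\tilde u_y\|_{n-1}.
\]
Fix $a<a'<a_1$. By Step 3, the norm of the source in $L^2((0,t)\times\RR_+)$, with weight $e^{(a'-\sqrt s)y^2}$, is at most $C\kappa_1t^M$. Then \eqref{heat} gives $\|\tilde u(t)\|_{X^{n-2}_{\rho(t),a}}\le C\kappa_1t^M$. This proves both assertions. \qed

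\section{Estimate of the wall pressure}\label{s5}

In this section $c$ and $C$ are absolute constants. Let $\Ac(\xi)=\int_{e^{i\pi/6}\xi}^{+\infty}\operatorname{Ai}(s)ds$. We use the following known result, see \cite[Lemmas 8.1 and 8.2]{CLWZ} and \cite{Ro}. There is $\delta_0>0$ such that, in the half plane $\im\xi\le\delta_0$,
\begin{equation}\label{airy}
\Ac(\xi)\ne0,\qquad \Big|\frac{\Ac'(\xi)}{\Ac(\xi)}\Big|\le C(1+|\xi|^{1/2}),\qquad \re\frac{\Ac'(\xi)}{\Ac(\xi)}\le-c(1+|\xi|^{1/2}).
\end{equation}
We begin with the Couette flow. The constants do not degenerate when its shear vanishes.

\begin{lem}\label{lcouette}
Let $\theta\in\RR$, $\nu>0$ and $0<\mu^2\le\nu^2+|\theta|^{2/3}$. Let $\lambda(t)\ge\nu^2$ be bounded on $[t_-,t_+]$. Suppose that $w(t,y)$ vanishes at $t=t_-$ and for $y\ge2$, and that
\[
w_t+(\lambda+i\theta y)w-w_{yy}+f(t)=G\quad\text{in }(t_-,t_+)\times\RR_+,\qquad w=w_y=0\quad\text{at }y=0 .
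\]
Then, with $\gamma=c\mu^2$,
\[
\int_{t_-}^{t_+}e^{2\gamma t}|f|^2dt\le C\int_{t_-}^{t_+}e^{2\gamma t}\|y^{-1/2}e^{-c\mu y}G\|^2_{L^2_y}dt .
\]
\end{lem}

\begin{proof}
We construct, for $\re z\ge\nu^2-\gamma$, a function $\Phi(z,y)$, holomorphic in $z$, such that
\begin{equation}\label{Phi}
\Phi_{yy}=(z+i\theta y)\Phi,\qquad \int_0^\infty\Phi\,dy=1,\qquad |\Phi|\le C\mu_ze^{-c\mu_zy},\qquad \mu_z=|z|^{1/2}+|\theta|^{1/3}.
\end{equation}
For $\theta=0$ take $\Phi=\sqrt z\,e^{-\sqrt zy}$. For $\theta=1$ and $\re z\ge-\delta_0$ take $\Phi=-\Ac'(y-iz)/\Ac(-iz)$. The first two properties are immediate. The third follows from \eqref{airy} and $\int_0^y|s-iz|^{1/2}ds\ge cy(|z|^{1/2}+y^{1/2})$. Scaling and conjugation give \eqref{Phi} for every $\theta\ne0$ and $\re z\ge-\delta_0|\theta|^{2/3}$. If $\gamma/\mu^2$ is a small constant, this covers $\re z\ge\nu^2-\gamma$, and there $\mu_z\ge c\mu$. After decreasing $c$, we get
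\begin{equation}\label{Phi2}
\|y^{1/2}e^{c\mu y}\Phi(z,\cdot)\|_{L^2_y}\le C .
\end{equation}

Suppose first that $\lambda=\nu^2$. Extend $w$ and $f$ by zero for $t<t_-$. Extend them with compact support for $t>t_+$, keeping the boundary conditions, and define $G$ by the equation. Take the Laplace transform in $t$, multiply by $\Phi$ and integrate in $y$. The boundary terms vanish, and we obtain
\[
\hat f(\zeta)=\int_0^\infty\Phi(\nu^2+\zeta,y)\,\hat G(\zeta,y)\,dy\qquad(\re\zeta\ge-\gamma).
\]
The multiplier is holomorphic and polynomially bounded in this half plane. By the Paley--Wiener theorem, the values of $G$ for $t>t_+$ do not affect $f$ for $t<t_+$. We discard them, and apply Plancherel's theorem on $\re\zeta=-\gamma$ together with \eqref{Phi2}.

In general, multiply $(w,f,G)$ by $e^{\Lambda(t)}$, where $\Lambda(t)=\int_{t_-}^t(\lambda-\nu^2)$. The previous case gives the estimate with the additional weight $e^{2\Lambda}$, on every interval $(t_-,t')$ with $t'\le t_+$. The nonincreasing function $e^{-2\Lambda}$ is a positive superposition of the indicator functions of these intervals. So the weight can be removed.
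\end{proof}

\begin{proof}[Proof of Proposition \ref{pwall}]
Let $0\le\chi(y)\le1$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Put $F'=\chi F-2\chi'w_y-\chi''w$, and from now on write $w$ for $\chi w$. Then
\begin{equation}\label{cut}
w_t+\lambda w+UD_\eps w-w_{yy}+f=F'+(1-\chi)f\qquad(y>0).
\end{equation}
With $\mathcal F(t)=\|y^{-1/2}F'(t)\|_{L^2(\RR^2_+)}$, it suffices to prove $\int\lambda^{-1}\|f\|_{L^2_x}^2\le C\int\lambda^{-1}\mathcal F^2$. Fix $\tau\in(0,T]$, and put
\[
\nu=\lambda(\tau)^{1/2},\qquad N_\eps=\min(N,1/\eps),\qquad \Rc(\tau)^2=\int_0^\tau(t/\tau)^2\big(\|f\|_{L^2_x}^2+\mathcal F^2\big)dt .
\]
Note that $\lambda(t)\ge\nu^2$ for $t\le\tau$, and that $\|D_\eps w\|_{L^2_x}\le CN_\eps\|w\|_{L^2_x}$.

\emph{Step 1: a pointwise bound in $y$.} Denote by $\|\cdot\|_\tau$ the norm of $L^2((0,\tau)\times\RR;(t/\tau)^2dt\,dx)$, and let $Z(y)=\|w(\cdot,\cdot,y)\|_\tau$. Take the real scalar product of \eqref{cut} with $w$ in this space. By \eqref{skew} and \eqref{Ubound}, the resulting damping is at least $\lambda-1/t-CBt^{-1/2}\ge\nu^2/4$, for small $T$. Kato's inequality then gives, in the sense of distributions,
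\[
\tfrac14\nu^2Z-Z''\le\|f\|_\tau+\|F'(\cdot,\cdot,y)\|_\tau,\qquad Z(0)=0 .
\]
The Dirichlet Green function of $\nu^2/4-\dd_y^2$ is at most $ye^{-\nu|y-y'|/2}$. By the maximum principle and the Cauchy--Schwarz inequality,
\begin{equation}\label{Z}
Z(y)\le C\nu^{-1}y(1+\nu y)^{1/2}\Rc(\tau).
\end{equation}
Put $\mu^2=\nu^2+(N_\eps/16B)^{2/3}$ if we are in case (S) and $N\ge8$. Put $\mu=\nu$ otherwise. Then \eqref{Z} implies
\begin{equation}\label{mom}
\|y^{l-1/2}e^{-c\mu y}Z\|_{L^2_y}\le C\nu^{-1}\mu^{-1-l}\Rc(\tau)\qquad(0\le l\le3).
\end{equation}

\emph{Step 2: freezing the coefficient.} Let $\psi$ be a Schwartz function with $\|\psi\|_{L^2}=1$ and $\hat\psi$ supported in $[-\frac1{10},\frac1{10}]$. Put $\psi_{x_0}(x)=N_\eps^{1/4}\psi(N_\eps^{1/2}(x-x_0))$. Then
\begin{equation}\label{psi}
\begin{gathered}
\int|\psi_{x_0}(x)|^2dx_0=1,\qquad \int|x-x_0|^2|\psi_{x_0}(x)|^2dx_0=CN_\eps^{-1},\\
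\int\|[D_\eps,\psi_{x_0}]q\|_{L^2}^2dx_0\le CN_\eps\|q\|_{L^2}^2 .
\end{gathered}
\end{equation}
The last bound follows from Plancherel's theorem in $(x,x_0)$ and $|d_\eps'|\le1$. Let $0\le\vartheta(t)\le1$ vanish for $t\le\tau/4$, equal $1$ for $t\ge\tau/2$, and satisfy $|\vartheta'|\le C/\tau$. With $\gamma$ as in Lemma \ref{lcouette}, consider the times $t_i=\tau-i/\gamma$, $i\ge0$, which lie in $[\tau/2,\tau]$.

Fix $i$ and $x_0$, and let $\beta=U_y(t_i,x_0,0)$. The pair $(w^\sharp,f^\sharp)=\vartheta\psi_{x_0}(w,f)$ solves
\[
w^\sharp_t+\lambda w^\sharp+\beta yD_\eps w^\sharp-w^\sharp_{yy}+f^\sharp=G,
\]
where
\[
G=\vartheta\psi_{x_0}\big(F'+(1-\chi)f\big)+\vartheta'\psi_{x_0}w+\vartheta\beta y[D_\eps,\psi_{x_0}]w+\vartheta(\beta y-U)\psi_{x_0}D_\eps w .
\]
Write $h=h(\tau)$. By \eqref{Ubound} we have $|\beta|\le CBh^{-2}$ and, for $\tau/4\le t\le t_i$,
\begin{equation}\label{freeze}
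|U-\beta y|\le CB\big(h^{-2}|x-x_0|y+h^{-3}(y^2+t_i-t)\big).
\end{equation}
The spectrum of $f^\sharp$ lies in $\{\jp k\ge N/4\}$. In case (S) with $N\ge8$, we have there $|\beta d_\eps(k)|\ge N_\eps/16B$ by \eqref{shear}. So in all cases Lemma \ref{lcouette} applies at each such frequency, with $\theta=\beta d_\eps(k)$. It gives
\[
\int_{\tau/4}^{t_i}e^{-2\gamma(t_i-t)}\|f^\sharp\|_{L^2_x}^2dt\le C\int_{\tau/4}^{t_i}e^{-2\gamma(t_i-t)}\|y^{-1/2}e^{-c\mu y}G\|_{L^2_{x,y}}^2dt .
\]
We integrate in $x_0$ and sum over $i$. The sum $\sum_{t_i>t}e^{-2\gamma(t_i-t)}$ is at least $e^{-2}$ on $[\tau/2,\tau)$. It stays bounded above when we insert the factors $(1+\gamma(t_i-t))^2$. Using \eqref{mom}, \eqref{psi} and \eqref{freeze}, we obtain
\begin{equation}\label{local}
\|f\|_{L^2((\tau/2,\tau)\times\RR)}\le C\|\mathcal F\|_{L^2(\tau/4,\tau)}+C\eta\,\Rc(\tau),
\end{equation}
with
\[
\eta=e^{-c\mu}+\frac1{\tau\nu\mu}+\frac{BN_\eps^{1/2}}{h^2\nu\mu^2}+\frac{BN_\eps}{h^3\nu\mu^3}.
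\]
The first two terms come from $1-\chi$ and $\vartheta'$. The third comes from the commutator and from the first term of \eqref{freeze}, and the fourth from the rest of \eqref{freeze}.

\emph{Step 3: smallness of $\eta$.} We have $\mu\ge\nu\ge(M/\tau)^{1/2}$. So the first term is at most $C\sqrt\tau$, and the second is at most $1/M$.

In case (G) we have $h=\sqrt\tau$ and $\nu^2\ge\tau^{-7/8}N^{1/2}$. The last two terms are at most $B\tau^{3/8}$ and $B\tau^{1/4}$.

In case (S) we have $h=1$ and $N_\eps\le16B\mu^3$. The last two terms are at most $CB^2/\nu\le CB^2\sqrt\tau$.

In case (G$_0$), estimate \eqref{Ubound0} allows us to replace $h^{-3}$ by $h^{-4}y$ in \eqref{freeze}. The last two terms become $BN_\eps^{1/2}\tau^{-1}\nu^{-3}$ and $BN_\eps\tau^{-2}\nu^{-5}$. Since $\nu^2\ge\tau^{-7/8}N^{2/5}$, they are at most $B\tau^{5/16}$ and $B\tau^{3/16}$.

In all cases, $\eta\le1/M+CB^2T^{3/16}$.

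\emph{Step 4: summation in time.} Square \eqref{local}, divide by $\lambda(\tau)$, and sum over $\tau=T,T/2,T/4,\dots$. For $t\le\tau$ we have $(t/\tau)\lambda(t)\le\lambda(\tau)\le\lambda(t)$, and therefore $\sum_{\tau\ge t}\lambda(\tau)^{-1}(t/\tau)^2\le2\lambda(t)^{-1}$. Hence
\[
\int_0^T\lambda^{-1}\|f\|_{L^2_x}^2dt\le C\int_0^T\lambda^{-1}\mathcal F^2dt+C\big(M^{-1}+B^2T^{3/16}\big)^2\int_0^T\lambda^{-1}\big(\|f\|_{L^2_x}^2+\mathcal F^2\big)dt .
\]
The constant $C$ depends on neither $M$ nor $B$. We choose first $M$ large and then $T$ small, and absorb the term with $f$.
\end{proof}

\section{Optimality}\label{s6}

For general profiles the normalization $\int\Phi\,dy=1$ can fail, and this produces an instability.

\begin{lem}\label{lweyl}
Let $V$ be a real finite measure on $[0,\infty)$, with compact support and no atom at $0$. For $\re z>0$, the equation $\phi''=(z+iV)\phi$ has a unique bounded solution with $\phi(0)=1$. It is holomorphic in $z$, and $|\phi|\le e^{-y\sqrt{\re z}}$. If such measures $V_j$ converge vaguely to $V$, then the solutions converge locally uniformly in $(z,y)$. In particular $I_V(z):=\int_0^\infty\phi\,dy$ is the locally uniform limit of $I_{V_j}(z)$.
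\end{lem}

\begin{proof}
Since $V$ is real, $|\phi|''\ge(\re z)|\phi|$. So every bounded solution satisfies $|\phi|\le|\phi(0)|e^{-y\sqrt{\re z}}$. This gives uniqueness. It also shows that the solution which equals $e^{-\sqrt zy}$ for large $y$ does not vanish at $0$, which gives existence and holomorphy. For a sequence $V_j$ and $z_j\to z$, the measures $\phi_j''$ are locally bounded. Hence the $\phi_j$ are locally equicontinuous, and every limit is the bounded solution for $(V,z)$.
\end{proof}

\begin{lem}\label{lV}
There are a real function $V\in C_c^\infty(\frac12,\frac52)$ and $z_*$, with $\re z_*>0$, such that $I_V(z_*)=0$ and $I_V\not\equiv0$.
\end{lem}

\begin{proof}
Take first $V=\Gamma(\delta_1+\delta_2)$, a sum of two Dirac masses, and $z=\mu^2$. Up to a nonzero factor,
\[
\phi(y)=e^{\mu(2-y)}+i\Gamma\,\frac{\sinh\mu(2-y)_+}\mu+i\Gamma\Big(e^\mu+i\Gamma\frac{\sinh\mu}\mu\Big)\frac{\sinh\mu(1-y)_+}\mu .
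\]
Therefore
\[
\mu\int_0^\infty\phi\,dy=e^{2\mu}+i\Gamma\,\frac{\cosh2\mu-1}\mu+i\Gamma\Big(e^\mu+i\Gamma\frac{\sinh\mu}\mu\Big)\frac{\cosh\mu-1}\mu .
\]
Put $\mu=\xi/\Gamma^2$. As $\Gamma\to\infty$, the right side tends to $1-\xi/2$, locally uniformly in $\xi$. By Hurwitz's theorem, for large $\Gamma$ it has an isolated zero near $\xi=2$, and there $\re\mu^2>0$. Fix such a $\Gamma$ and mollify $V$. The zero persists by Lemma \ref{lweyl} and Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thI}]
\emph{The profile.} With $V$ from Lemma \ref{lV}, put
\[
r_j=2^{-j^2},\qquad U_s(y)=\sum_{j\ge2}c_jV(y/r_j),\qquad k_j=c_j^{-1}r_j^{-2}.
\]
The terms have disjoint supports. The choice $c_j=r_j^2/j$ gives $U_s\in C^2$, and the choice $c_j=r_j^j$ gives $U_s\in C^\infty$. In both cases $V_j(Y)=U_s(r_jY)/c_j$ tends to $V$ locally uniformly. Indeed, the terms of index larger than $j$ tend to zero uniformly, and those of smaller index vanish for $Y\le r_{j-1}/2r_j$. So $I_{V_j}$ has a zero $\zeta_j$, with $\zeta_j\to z_*$. Let $\phi_j$ be the corresponding solution, and put $\Psi_j(y)=\phi_j(y/r_j)$ and $z_j=\zeta_j/r_j^2$. Then, for large $j$,
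\[
\Psi_j''=(z_j+ik_jU_s)\Psi_j,\qquad \int_0^\infty\Psi_j\,dy=0,\qquad \|\Psi_j\|_{L^2}\le C,\qquad \re z_j\ge c\,r_j^{-2}.
\]
For the first choice $k_j=jr_j^{-4}$, and for the second $\log k_j=O(j^3)$. Thus
\begin{equation}\label{rate}
\re z_j/(k_j^\sigma+\log k_j)\to\infty
\end{equation}
for every $\sigma<1/2$ in the first case, and for $\sigma=0$ in the second.

\emph{A growing functional.} Let $u$ be a solution whose norm $\mathcal M$ in $L^\infty(0,T;X^1_{0,0})$ is finite. Since $E=0$, it satisfies
\[
u_t=W_{yy}-U_sW_x+Q,\qquad Q=(\Ic u_y)W_x-WW_y,\qquad \|Q\|_{L^2_yL^1_x}\le C\mathcal M^2 .
\]
Let $\mathcal J(t)=\int_0^\infty\Psi_j(y)\hat u(t,k_j,y)\,dy$, where the hat is the Fourier transform in $x$. Since $\Psi_j$ has mean zero, $\hat u$ may be replaced by $\hat W$ in this integral. Integrating by parts, with $W=W_y=0$ at the wall, we get $\mathcal J'=z_j\mathcal J+\int\Psi_j\hat Q\,dy$. Hence
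\begin{equation}\label{J0}
|\mathcal J(0)|\le Ce^{-T\re z_j}\mathcal M+C\mathcal M^2 .
\end{equation}

\emph{The data.} Choose a real $q\in C_c^\infty(0,\infty)$ with $\int q\,\phi\,dY\ne0$, where $\phi=\lim\phi_j$. Put
\[
u_{0,j}=K_j^{-L}e^{-x^2}\cos(k_jx)\,q(y/r_j),\qquad K_j=k_j^{\,p}e^{\rho k_j^\sigma}.
\]
Since $1/r_j\le k_j$, we can fix $p\ge1$, independently of $L$, so that for large $j$
\[
\|u_{0,j}\|_*\le K_j^{1-L},\qquad |\mathcal J(0)|\ge c\,r_jK_j^{-L}\ge cK_j^{-L-1}.
\]
As $\alpha>1/2$, we can fix $L>1$ with $2\alpha(L-1)>L+1$. If \eqref{holder} holds, then \eqref{J0} gives
\[
cK_j^{-L-1}\le Ce^{-T\re z_j}+CK_j^{-2\alpha(L-1)} .
\]
By \eqref{rate}, this is impossible for large $j$.
\end{proof}

\end{document}
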